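\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\umd}{\ensuremath{\mathrm{UMD}}}
\newcommand{\type}{\mathcal T}
\newcommand{\dint}{\mathscr D}
\newcommand{\dcubes}{\mathscr Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\rad}[1]{\big[#1\big]_j}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}

\title[A Short Proof of the Interpolatory Estimate]
{A Short Proof of the Interpolatory Estimate for the
$\umd$--Valued Directional Haar Projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section{Main Results}\label{s:results}

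\subsection{A Brief History}\hfill

For $\varepsilon\in\{0,1\}^n\setminus\{0\}$, the directional Haar
projection
\begin{equation*}
  P^{(\varepsilon)}u
  =\sum_{Q\in\dcubes}\langle u,h_Q^{(\varepsilon)}\rangle\,
    h_Q^{(\varepsilon)}\,|Q|^{-1}
\end{equation*}
keeps those Haar functions on $\R^n$ which oscillate exactly in the
variables $x_i$ with $\varepsilon_i=1$. In his work on rank--one
convexity and quasiconvexity, S.~M\"uller~\cite{M99} found that the
Riesz transform $R_{i_0}$ controls this projection in $L^2(\R^2)$ when
$\varepsilon_{i_0}=1$. J.~Lee, P.~F.~X.~M\"uller and
S.~M\"uller~\cite{LMM11} proved the general scalar inequality
\begin{equation*}
  \|P^{(\varepsilon)}u\|_{L^p(\R^n)}
  \leq C\,\|u\|_{L^p(\R^n)}^{1/\min(2,p)}\,
    \|R_{i_0}u\|_{L^p(\R^n)}^{1-1/\min(2,p)},
  \qquad 1<p<\infty,
\end{equation*}
showed that its exponents are sharp, and used it to settle Tartar's
conjecture on separately convex integrands. Projections onto H\"older
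continuous wavelets are treated in~\cite{MM16}.

R.~Lechner~\cite{L09,L14} extended the inequality to functions with
values in a $\umd$ space. The proof in~\cite{L09} starts from the
Littlewood--Paley decomposition of~\cite{LMM11}, expands the kernel of
each piece by T.~Figiel's method~\cite{F90}, and estimates five
resulting families of operators, mostly by comparison with ring domain
operators. In the published version~\cite{L14} the building blocks are
stripe operators; see also~\cite{LP13} for such operators on spaces of
homogeneous type.

\subsection{The Main Result}\hfill

We give a short proof of Lechner's theorem, with the same hypotheses
and the same exponents. Throughout, $\|\cdot\|$ is the norm of
$L_X^p=L^p(\R^n;X)$.

\begin{thm*}[Lechner]
  Let $X$ be a $\umd$ space, let $1<p<\infty$, and suppose that
  $L_X^p$ has type $\type\in\,]1,2]$. If $\varepsilon\in\{0,1\}^n$ and
  $\varepsilon_{i_0}=1$, then
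  \begin{equation}\label{eq:main}
    \|P^{(\varepsilon)}u\|
    \leq C\,\|u\|^{1/\type}\,\|R_{i_0}u\|^{1-1/\type},
    \qquad u\in L_X^p,
  \end{equation}
  with $C$ depending only on $n$, $p$, $X$ and $\type$.
\end{thm*}

In section~\ref{s:projection} we show that $P^{(\varepsilon)}$ is
bounded and prove the following real--variable statement
(theorem~\ref{thm:two}). If $\varepsilon_1=1$, $i\neq1$, and
$f,g\in L_X^p$ are continuously differentiable, then
\begin{equation}\label{eq:two}
  \partial_1f=\partial_ig
  \qquad\text{implies}\qquad
  \|P^{(\varepsilon)}f\|\lesssim\|f\|^{1/\type}\,\|g\|^{1-1/\type}.
\end{equation}
The theorem follows at once.

\begin{proof}
  After permuting the coordinates, $i_0=1$. By density we may assume
  $u\in C_c^\infty(\R^n)\otimes X$. The functions $f_i=R_iR_iu$ and
  $g_i=R_iR_1u$ are smooth, since their Fourier transforms decay
  rapidly. Comparing symbols, and using that the Riesz transforms are
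  bounded, we get
  \begin{equation*}
    u=-\sum_{i=1}^nf_i,\qquad
    \partial_1f_i=\partial_ig_i,\qquad
    \|f_i\|\lesssim\|u\|,\qquad
    \|g_i\|\lesssim\|R_1u\|.
  \end{equation*}
  We have
  $\|P^{(\varepsilon)}f_i\|\lesssim\|f_i\|^{1/\type}\|g_i\|^{1-1/\type}$
  for every $i$. For $i\neq1$ this is~\eqref{eq:two}, and for $i=1$ it
  is the boundedness of $P^{(\varepsilon)}$, because $f_1=g_1$. Summing
  over $i$ gives~\eqref{eq:main}.
\end{proof}

The proof of~\eqref{eq:two} rests on two simplifications.

First, we resolve the jumps of the Haar functions by multiplying them
with tent functions of a single variable, where the earlier proofs
convolve. The derivative of a tent is a Haar function. So one
integration by parts turns ``Haar function in $x_1$, tent in $x_i$''
into ``tent in $x_1$, Haar function in $x_i$'', and both expressions
contain a martingale difference to which the $\umd$--property applies
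directly. This removes the Littlewood--Paley decomposition, the kernel
expansion with its five cases, Figiel's shift theorem and the passage
to adjoints.

Second, the gain on thin stripes is obtained in~\cite{L09} by comparing
a stripe with all its translates. That requires an inductive
construction of atoms on blocks of scales. We use only those translates
for which the obvious candidates for atoms are already nested. A union
bound shows that at least half of the translates qualify, which is
enough.

Several ideas are taken from the earlier work. Bounding each piece of a
multiscale decomposition in two ways, and integrating the Haar function
in the variable $x_{i_0}$ for the second bound, is the strategy
of~\cite{M99,LMM11}. The identities for $f_i$ and $g_i$ above restate
the formula for $R_{i_0}^{-1}$ used there. Our stripe estimate,
theorem~\ref{thm:stripe}, is essentially the adjoint form of Lechner's.
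The plan of proving it by Stein's inequality for atoms made of two
intervals, followed by type or cotype, is also his, and such atoms go
back to Figiel~\cite{F88}. The tents are Faber--Schauder functions, and
counting words without self--overlap is classical, see~\cite{N73}. No
result of these papers is assumed. We use only the standard facts
listed in section~\ref{s:preliminaries}.

\section{Preliminaries}\label{s:preliminaries}

We fix $X$, $p$ and $\type$ as in the theorem and put
\begin{equation*}
  \theta=1-1/\type .
\end{equation*}
The constants in $\lesssim$ and $\approx$ depend only on $n$, $p$, $X$
and $\type$. The index $j$ runs through a finite set of integers, on
which no constant depends. With independent Rademacher functions $r_j$,
we define a norm on sequences $(f_j)$ in $L_X^p$ by
\begin{equation}\label{eq:rad}
  \rad{f_j}
  =\Big(\int_0^1\Big\|\sum_jr_j(t)\,f_j\Big\|^p\dd t\Big)^{1/p}.
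\end{equation}

\subsubsection*{The Haar System}\hfill

Let $\dint_j$ be the set of dyadic intervals $[2^{-j}m,2^{-j}(m+1)[$,
$m\in\Z$. Let $\dcubes_j$ be the set of cubes
$Q=I_1\times\dots\times I_n$ with all $I_i\in\dint_j$, and let
$\dcubes$ be the set of all dyadic cubes. The Haar function $h_I$ is
$1$ on the left half of $I$, $-1$ on the right half, and $0$ elsewhere.
We set
$h_Q^{(\varepsilon)}(x)=\one_Q(x)\prod_{i:\,\varepsilon_i=1}h_{I_i}(x_i)$.
Finally, $h$ is the $1$--periodic extension of $h_{[0,1[}$ and
$\Lambda(t)=\dist(t,\Z)$, so that $\Lambda'=h$ almost everywhere.

The operator $E_j^i$ averages a function on $\R^n$ over the intervals
of $\dint_j$ in the variable $x_i$ alone. The difference
$\Delta_j^i=E_{j+1}^i-E_j^i$ is the projection, in that variable, onto
the functions $h_I$, $I\in\dint_j$:
\begin{equation}\label{eq:delta}
  \Delta_j^if=h(2^jx_i)\,E_j^i\big(h(2^jx_i)\,f\big).
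\end{equation}

\subsubsection*{The $\umd$--Property and Type}\hfill

By definition of a $\umd$ space, changing the signs of $X$--valued
martingale differences $d_j$ changes the $L^p$ norm of their sum by at
most a constant factor. Averaging over the signs gives
\begin{equation}\label{eq:umd}
  \Big\|\sum_jd_j\Big\|\approx\rad{d_j},
  \qquad\text{and in particular}\qquad
  \rad{\Delta_{j+k}^if}\lesssim\|f\|,\quad k\in\Z.
\end{equation}
That $L_X^p$ has type $\type$ means that for finitely many
$G_w\in L_X^p$ and independent random signs $\sigma_w$,
\begin{equation}\label{eq:type}
  \mathbb E_\sigma\Big\|\sum_w\sigma_w\,G_w\Big\|
  \lesssim\Big(\sum_w\|G_w\|^{\type}\Big)^{1/\type}.
\end{equation}

\subsubsection*{Kahane's Inequality and Contraction Principle}\hfill

Kahane's inequality says that replacing the exponent $p$ of the
$t$--integral in~\eqref{eq:rad} by another one in $[1,\infty[$ gives an
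equivalent norm. We use the exponents $1$ and $\type$. The contraction
principle, applied at each point of $\R^n$, gives
\begin{equation}\label{eq:contraction}
  \rad{a_jf_j}\leq\rad{f_j}
  \qquad\text{for measurable }a_j\colon\R^n\to[-1,1].
\end{equation}
For both, see~\cite[Section 3.2]{HNVW16}.

\subsubsection*{The Stein--Bourgain Inequality}\hfill

For increasing $\sigma$--algebras $\mathcal G_j$ on a probability space
$\Omega$ and arbitrary $f_j\in L^p(\Omega;X)$,
\begin{equation}\label{eq:stein}
  \rad{\mathbb E(f_j\,|\,\mathcal G_j)}\lesssim\rad{f_j},
\end{equation}
where the norms are taken in $L^p(\Omega;X)$;
see~\cite[Theorem 4.2.23]{HNVW16}. We use~\eqref{eq:stein} in $L_X^p$
for conditional expectations acting in one variable, such as the
$E_j^i$. To obtain that form, apply it on each dyadic interval of the
coarsest generation involved, add the $p$--th powers, and integrate in
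the other variables. The same localization is understood
in~\eqref{eq:umd}.

\subsubsection*{The Riesz Transform}\hfill

The Riesz transform $R_i$ is the Fourier multiplier with symbol
$-\sqrt{-1}\,\xi_i/|\xi|$. It is bounded on $L_X^p$ for every $\umd$
space $X$ and $1<p<\infty$; see~\cite[Section 5.5]{HNVW16}.

\section{Averages over Stripes}\label{s:stripes}

In this section we fix a coordinate $i$ and write $E_j=E_j^i$. We show
that~\eqref{eq:stein} for the $E_j$ improves by the factor
$2^{-k\theta}$ if each $f_j$ vanishes outside the stripes
$\{\Lambda(2^jx_i)\leq2^{-k}\}$.

\subsection{Preparation}\hfill

A \emph{word} is a finite string of octal digits $0,\dots,7$. For a
dyadic interval $I$ and a word $w$ of length $l$, let $I_w$ be the set
of $t\in I$ for which the octal expansion of $(t-\inf I)/|I|$ begins
with $w$; expansions ending in $777\dots$ are excluded. For fixed $l$,
the sets $I_w$ divide $I$ into $8^l$ dyadic intervals of equal length.
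The corresponding stripes are
\begin{equation*}
  A_j^w=\{x\in\R^n\,:\,x_i\in I_w\text{ for some }I\in\dint_j\}.
\end{equation*}
Given words $v$ and $w$ of length $l$, we say that $v$ \emph{overlaps}
$w$ if, for some $1\leq s<l$, the last $s$ digits of $v$ are the first
$s$ digits of $w$.

\begin{lem}\label{lem:words}
  Let $v$ be a word of length $l$ which does not overlap itself. There
  is a set $W$ of at least $8^l/2$ words of length $l$ such that, for
  each $w\in W$, the sets $B_I=I_v\cup I_w$ have the following
  property. If $I,J$ are dyadic intervals with $|J|=8^{-d}|I|$ for an
  integer $d\geq1$, then $B_J\subset B_I$ or $B_J\cap B_I=\emptyset$.
\end{lem}

\begin{proof}
  Let $W$ consist of those $w$ for which $v$ does not overlap $w$, and
  $w$ overlaps neither $v$ nor itself. For a uniformly random $w$ and a
  given $s$, each of these three overlaps has probability $8^{-s}$.
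  Since $3\sum_{s\geq1}8^{-s}=3/7$, at least half of all words lie in
  $W$.

  Let $w\in W$ and $t\in B_I\cap B_J$, and let $c_1c_2\dots$ be the
  octal digits of $(t-\inf I)/|I|$. Then both $c_1\dots c_l$ and
  $c_{d+1}\dots c_{d+l}$ belong to $\{v,w\}$. If $d<l$, the first of
  these words overlaps the second, which we have excluded. So
  $d\geq l$, and the dyadic interval $J$ lies in whichever of $I_v$,
  $I_w$ contains $t$.
\end{proof}

\subsection{Estimates for the Stripe Averages}\hfill

\begin{pro}\label{pro:word}
  If the word $v$ of length $l$ does not overlap itself, then
  \begin{equation*}
    \rad{E_j(\one_{A_j^v}f_j)}\lesssim8^{-l\theta}\,\rad{f_j},
    \qquad f_j\in L_X^p.
  \end{equation*}
\end{pro}

\begin{proof}
  By the triangle inequality and~\eqref{eq:contraction}, we may assume
  that all indices $j$ are congruent modulo $3$. Let $j_0$ be the
  smallest of them. Put $N=8^l$ and $F_j=E_j(\one_{A_j^v}f_j)$, and take
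  $W$ from lemma~\ref{lem:words}.

  Fix $w\in W$. Let $\mathcal G_j$ be the $\sigma$--algebra generated by
  $\dint_{j_0}$ and the sets $B_I$ with
  $I\in\dint_{j_0}\cup\dint_{j_0+3}\cup\dots\cup\dint_j$. By the lemma,
  each $B_I$ with $I\in\dint_j$ is an atom of $\mathcal G_j$. Taking
  conditional expectations in the variable $x_i$, we therefore have for
  $x_i\in I_w$
  \begin{equation*}
    F_j=\frac1{|I|}\int_{I_v}f_j\dd x_i
    =\frac{|B_I|}{|I|}\,\mathbb E(\one_{A_j^v}f_j\,|\,\mathcal G_j).
  \end{equation*}
  Since $|B_I|/|I|\leq2/N$, inequalities~\eqref{eq:contraction}
  and~\eqref{eq:stein} give
  \begin{equation}\label{eq:one_word}
    \rad{\one_{A_j^w}F_j}\lesssim N^{-1}\,\rad{f_j},\qquad w\in W.
  \end{equation}

  It remains to add up these pieces. The set
  $A_j=\bigcup_{w\in W}A_j^w$ satisfies
  $E_j(\one_{A_j}F_j)=(\#W/N)\,F_j$, and $\#W/N\geq1/2$. Hence
  $\rad{F_j}\lesssim\rad{\one_{A_j}F_j}$ by~\eqref{eq:stein}. For fixed
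  $j$ the stripes $A_j^w$ are disjoint, so
  $\one_{A_j}=(\sum_{w\in W}\sigma_w\one_{A_j^w})^2$ for any signs
  $\sigma_w$. With $G_w(t)=\sum_jr_j(t)\,\one_{A_j^w}F_j$, the
  contraction principle and Kahane's inequality yield
  \begin{equation*}
    \rad{F_j}
    \lesssim\Big[\sum_{w\in W}\sigma_w\one_{A_j^w}F_j\Big]_j
    \approx\int_0^1\Big\|\sum_{w\in W}\sigma_w\,G_w(t)\Big\|\dd t .
  \end{equation*}
  We average over the signs and apply~\eqref{eq:type} and H\"older's
  inequality. Kahane's inequality and~\eqref{eq:one_word} then give
  \begin{equation*}
    \rad{F_j}
    \lesssim\Big(\sum_{w\in W}\int_0^1\|G_w(t)\|^{\type}\dd t
      \Big)^{1/\type}
    \lesssim N^{1/\type-1}\,\rad{f_j}.
    \qedhere
  \end{equation*}
\end{proof}

\begin{thm}\label{thm:stripe}
  Let $k\geq0$, and let $a\colon\R\to[-1,1]$ be a measurable function
  which vanishes where $\Lambda>2^{-k}$. Then
  \begin{equation*}
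    \rad{E_j^i\big(a(2^jx_i)\,f_j\big)}\lesssim2^{-k\theta}\,\rad{f_j},
    \qquad f_j\in L_X^p.
  \end{equation*}
\end{thm}

\begin{proof}
  Consider the one--digit words $1,\dots,6$, together with the words
  $0\dots0c$ ($c\neq0$) and $7\dots7c$ ($c\neq7$) of length at least
  two. None of them overlaps itself, and there are at most $14$ of each
  length. As $v$ runs through these words, the stripes $A_j^v$ partition
  $\R^n$ up to a null set, for each $j$. If $v$ has length $l$, then
  $\Lambda(2^jx_i)\geq8^{-l}$ on $A_j^v$, so $a(2^jx_i)$ vanishes there
  unless $l\geq k/3$. By the triangle inequality,
  proposition~\ref{pro:word} and~\eqref{eq:contraction},
  \begin{equation*}
    \rad{E_j\big(a(2^jx_i)\,f_j\big)}
    \lesssim\sum_{l\geq k/3}8^{-l\theta}\,\rad{f_j}
    \lesssim2^{-k\theta}\,\rad{f_j}.
    \qedhere
  \end{equation*}
\end{proof}

\section{Estimates for $P^{(\varepsilon)}$}\label{s:projection}

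We now assume $\varepsilon_1=1$ and deduce~\eqref{eq:two} from
theorem~\ref{thm:stripe}.

\subsection{Decomposition of $P^{(\varepsilon)}$}\hfill

The function $H_j=\sum_{Q\in\dcubes_j}h_Q^{(\varepsilon)}$ takes the
values $\pm1$, and the part of $P^{(\varepsilon)}$ belonging to
$\dcubes_j$ is
\begin{equation*}
  \Pi_jf=H_j\,E_j^1\cdots E_j^n(H_jf).
\end{equation*}
For arbitrary $f_j\in L_X^p$, the $\Pi_jf_j$ are martingale differences
for the filtration of dyadic cubes. So~\eqref{eq:umd},
\eqref{eq:contraction} and~\eqref{eq:stein} give
\begin{equation}\label{eq:levels}
  \Big\|\sum_j\Pi_jf_j\Big\|\lesssim\rad{f_j}.
\end{equation}
Since $\varepsilon_1=1$, we have $\Pi_j=\Pi_j\Delta_j^1$.
By~\eqref{eq:levels} and~\eqref{eq:umd}, the finite sums $\sum_j\Pi_j$
are thus uniformly bounded. They converge on finite Haar expansions,
which are dense in $L_X^p$. Hence
$P^{(\varepsilon)}=\sum_{j\in\Z}\Pi_j$ converges strongly and is
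bounded.

Fix $i\neq1$. The Haar functions belonging to $\dcubes_{j-1}$ are
constant on the cubes of $\dcubes_j$, so
$\Pi_{j-1}=\Pi_{j-1}\Delta_{j-1}^1E_j^i$. By~\eqref{eq:levels},
\begin{equation}\label{eq:reduction}
  \Big\|\sum_j\Pi_{j-1}f\Big\|\lesssim\rad{\Delta_{j-1}^1E_j^if}.
\end{equation}

Next we define the $1$--periodic functions
\begin{equation*}
  \varphi_0=2\Lambda,\qquad
  \varphi_k=\min(1,2^{k+1}\Lambda)-\min(1,2^k\Lambda),\quad k\geq1.
\end{equation*}
They take values in $[0,1]$, vanish on $\Z$, and sum to $1$ on
$\R\setminus\Z$. On $[0,1]$, the function $\varphi_k$ is the sum of the
two tents of height $1/2$ over $[0,2^{-k}]$ and $[1-2^{-k},1]$. Thus
$\varphi_k$ and $\varphi_k'$ vanish where $\Lambda>2^{-k}$, and for all
$k\geq0$
\begin{equation}\label{eq:tent}
  \varphi_k'=2^k\big(h_{[0,2^{-k}[}+h_{[1-2^{-k},1[}\big)
  \qquad\text{almost everywhere on }[0,1].
\end{equation}
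Put
\begin{equation*}
  P_{j,k}f=\Delta_{j-1}^1E_j^i\big(\varphi_k(2^jx_i)\,f\big).
\end{equation*}
By dominated convergence, $\sum_{k\geq0}P_{j,k}f=\Delta_{j-1}^1E_j^if$
in $L_X^p$. So~\eqref{eq:reduction} implies
\begin{equation}\label{eq:decomposition}
  \Big\|\sum_j\Pi_{j-1}f\Big\|\lesssim\sum_{k\geq0}\rad{P_{j,k}f}.
\end{equation}

\subsection{Estimates for $P_{j,k}$}\hfill

\begin{pro}\label{pro:pieces}
  Let $f,g\in L_X^p\cap C^1(\R^n;X)$ satisfy $\partial_1f=\partial_ig$.
  Then for all $k\geq0$,
  \begin{equation*}
    \rad{P_{j,k}f}\lesssim2^{-k\theta}\min\big(\|f\|,\,2^k\|g\|\big).
  \end{equation*}
\end{pro}

\begin{proof}
  Operators acting in different variables commute. Hence, by
  theorem~\ref{thm:stripe} and~\eqref{eq:umd},
  \begin{equation*}
    \rad{P_{j,k}f}
    =\rad{E_j^i\big(\varphi_k(2^jx_i)\,\Delta_{j-1}^1f\big)}
    \lesssim2^{-k\theta}\,\rad{\Delta_{j-1}^1f}
    \lesssim2^{-k\theta}\,\|f\|.
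  \end{equation*}

  For the second bound, freeze all variables except $x_1$ and $x_i$, and
  let $I\in\dint_{j-1}$, $J\in\dint_j$. The Lipschitz function
  $\psi=\Lambda(2^{j-1}x_1)\,\varphi_k(2^jx_i)$ vanishes on the boundary
  of $I\times J$. Integration by parts gives
  \begin{equation*}
    \int_{I\times J}f\,\partial_1\psi
    =-\int_{I\times J}\psi\,\partial_1f
    =-\int_{I\times J}\psi\,\partial_ig
    =\int_{I\times J}g\,\partial_i\psi,
  \end{equation*}
  that is,
  \begin{equation*}
    \int_{I\times J}h(2^{j-1}x_1)\,\varphi_k(2^jx_i)\,f
    =\int_{I\times J}2\Lambda(2^{j-1}x_1)\,\varphi_k'(2^jx_i)\,g .
  \end{equation*}
  By~\eqref{eq:tent}, the restriction of $\varphi_k'(2^jx_i)$ to $J$ is
  a linear combination of Haar functions $h_K$ with $K\in\dint_{j+k}$.
  We may therefore replace $g$ by $\Delta_{j+k}^ig$ in the last
  integral. In view of~\eqref{eq:delta}, this proves
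  \begin{equation*}
    P_{j,k}f
    =h(2^{j-1}x_1)\,E_{j-1}^1\Big(2\Lambda(2^{j-1}x_1)\,
      E_j^i\big(\varphi_k'(2^jx_i)\,\Delta_{j+k}^ig\big)\Big).
  \end{equation*}
  We remove the factors $h$ and $2\Lambda$ by~\eqref{eq:contraction},
  and the operators $E_{j-1}^1$ by~\eqref{eq:stein}. Then
  theorem~\ref{thm:stripe} with $a=2^{-k-1}\varphi_k'$, followed
  by~\eqref{eq:umd}, gives
  \begin{equation*}
    \rad{P_{j,k}f}
    \lesssim2^k\,2^{-k\theta}\,\rad{\Delta_{j+k}^ig}
    \lesssim2^k\,2^{-k\theta}\,\|g\|.
    \qedhere
  \end{equation*}
\end{proof}

Summing over $k$ yields~\eqref{eq:two} and so completes the proof of
the main result.

\begin{thm}\label{thm:two}
  Let $\varepsilon_1=1$ and $i\neq1$. If $f,g\in L_X^p\cap C^1(\R^n;X)$
  satisfy $\partial_1f=\partial_ig$, then
  \begin{equation*}
    \|P^{(\varepsilon)}f\|\lesssim\|f\|^{1/\type}\,\|g\|^{1-1/\type}.
  \end{equation*}
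\end{thm}

\begin{proof}
  Insert proposition~\ref{pro:pieces} into~\eqref{eq:decomposition} and
  let the set of indices $j$ increase to $\Z$. This gives
  \begin{equation*}
    \|P^{(\varepsilon)}f\|
    \lesssim\sum_{k\geq0}2^{-k\theta}\min\big(\|f\|,\,2^k\|g\|\big).
  \end{equation*}
  The sum vanishes if $f=0$ or $g=0$. Otherwise choose $M\in\Z$ with
  $2^M\leq\|f\|/\|g\|<2^{M+1}$. As $0<\theta<1$, the sum is at most
  \begin{equation*}
    \sum_{k\leq M}2^{k(1-\theta)}\,\|g\|+\sum_{k>M}2^{-k\theta}\,\|f\|
    \lesssim\|f\|^{1-\theta}\,\|g\|^{\theta}.
    \qedhere
  \end{equation*}
\end{proof}

\end{document}
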